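\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Con}{\mathsf C}
\newcommand{\Pw}{\mathsf P}
\newcommand{\Sg}{\mathsf S}
\newcommand{\add}{\operatorname{add}}
\newcommand{\forget}{\operatorname{forget}}

\title{Separator logic, star-free expressions and minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Boja\'nczyk about separator logic.
\begin{enumerate}
\item \emph{Star-free expressions.} The logic defines exactly the star-free graph languages. Our proof is an induction on expressions, without games or types.
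\item \emph{Aperiodicity.} Over bounded pathwidth, the logic defines exactly the languages that are aperiodic modulo reachability. Our proof uses no outside result except Menger's theorem.
\end{enumerate}
The second proof also shows that, for every $k$, having pathwidth at most $k$ is definable in separator logic. For languages with ports, the second theorem needs a correction to the way ports are numbered, which we make and justify.
\end{abstract}

\section{Introduction}
This introduction explains where the known proofs about separator logic are difficult, and how minimum cuts remove the difficulty.

For finite words, first-order logic with order, star-free expressions and aperiodic monoids describe the same languages~\cite{Sch,MP}. Boja\'nczyk~\cite{Boj} found counterparts for graphs, based on a logic that was introduced independently by Schirrmacher, Siebertz and Vigny~\cite{SSV}:
\[
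\text{star-free}
\ \overset{\text{all graphs}}{\longleftrightarrow}\
\text{separator logic}
\ \overset{\text{pathwidth}\,\le\,k}{\longleftrightarrow}\
\text{aperiodic modulo reachability}.
\]
We know of no proofs of these equivalences other than the original ones. Most of the work in~\cite{Boj} goes into the passage from aperiodicity to logic, which concerns graphs with left and right ports, called contexts. When a context has two independent parts that run from left to right, its path decomposition is rearranged so that it rarely alternates between them. This step imports the Dealternation Lemma~\cite{BP22}, which rests on the typical sequences of Bodlaender and Kloks~\cite{BK}. When there is at most one such part, an analysis of paths in the powers of the context yields aperiodicity. An induction on Green's relations, with three cases, puts the two together.

Our idea is to begin by cutting a context along minimum cuts, which does not increase pathwidth. Apart from the two ends, this leaves \emph{tubes}, in which disjoint paths match all left ports with all right ports. Both difficult steps are easy for tubes. If a tube has two independent parts, then one of them can be traversed entirely before the other, since the cut between the two phases is again a minimum cut. If it has one part, then reachability is constant from the third power on. The table summarizes the changes.
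\begin{center}
\begin{tabular}{r|ll}
 & in \cite{Boj} & here\\ \hline
two independent parts & Dealternation Lemma & one minimum cut\\
one part & limits of reachable sets & one middle copy\\
induction on infixes & three cases & one identity\\
closure under fusion & games, aperiodicity of types & adding intervals
\end{tabular}
\end{center}
As a by-product, pathwidth at most $k$ turns out to be definable for every $k$, although~\cite[Section 3.1]{Boj} expects this for only finitely many $k$.

\paragraph*{The statement.}
In~\cite{Boj}, a vertex that is both a left and a right port must have the same number on both sides. With this restriction, the aperiodicity theorem is false for some languages with ports (Example~\ref{ex:false}). We drop the restriction, let expressions test which ports are defined and which coincide, and prove the theorem for all languages of contexts. For languages of graphs we then recover the characterization with the original definitions (Corollary~\ref{cor:original}).

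\paragraph*{Borrowed ideas.}
From~\cite{Boj} we take the counting of prime factors, the distinction between one and several parts, the use of persistent vertices to measure progress, and the use of two consecutive powers to get aperiodicity. Lemma~\ref{lem:cut} is a standard argument, found for instance in short proofs of the path-width theorem~\cite{Die95,Sey}. Breaking a decomposition at its smallest cuts is familiar from well-quasi-ordering, see e.g.~\cite{KS}. Lemma~\ref{lem:pump} is the usual pumping argument for first-order logic, and Lemma~\ref{lem:infix} adapts Sch\"utzenberger's induction~\cite{Sch}. Everything that we use, except Menger's theorem, is proved below.

\section{Separator logic and star-free languages}
Graphs are finite, simple, undirected, and considered up to isomorphism. For convenience we admit the empty graph. A path may consist of one vertex.

\subsection{The two formalisms}
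\emph{Separator logic} is first-order logic with equality, the edge relation, and for each $n\ge0$ a relation $S_n(x,y,z_1,\ldots,z_n)$, which holds when no path from $x$ to $y$ avoids all of $z_1,\ldots,z_n$.

A graph of \emph{arity} $k$ has a list of $k$ distinct vertices, its \emph{ports}. A \emph{graph language} is a set of graphs of one arity. It is \emph{definable} if it consists of the graphs whose ports satisfy some fixed formula $\varphi(x_1,\ldots,x_k)$ of separator logic.

There are four operations. The \emph{fusion} $G\oplus H$ of two graphs of equal arity is their disjoint union, with corresponding ports identified and parallel edges merged. The operation $\add$ appends a new isolated port, $\forget$ turns the last port into an ordinary vertex, and a \emph{permutation} reorders the ports. A graph language is \emph{star-free} if it is built from finite languages by these operations and Boolean operations, with complement taken within an arity.

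\subsection{Equivalence of the formalisms}

\begin{theorem}[Boja\'nczyk]\label{thm:one}
The star-free graph languages are exactly the definable ones.
\end{theorem}

\subsubsection{From formulas to expressions}
This implication is proved as in~\cite{Boj}, by induction on the formula. Connectives are Boolean operations. The language of $\exists x_{k+1}\varphi$ is obtained by applying $\forget$ to the language of $\varphi$, and adding the languages of $\varphi[x_{k+1}:=x_i]$ for $i\le k$.

An equality defines the empty or the full language. An edge between two ports is expressed by fusing the full language with that edge. Consider finally the atom saying that the ports with numbers in $I$ separate port $s$ from port $t$. It is trivial unless $s\neq t$ and $s,t\notin I$. In that case its language is
\[
\bigcup_{J,J'} \mathrm{Iso}(J)\oplus\mathrm{Iso}(J'),
\]
where $J\ni s$ and $J'\ni t$ range over partitions of $\{1,\ldots,k\}\setminus I$. Here $\mathrm{Iso}(J)$ is the set of graphs in which the ports from $J$ are isolated. It is obtained from a full language by $\add$ and a permutation.

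\subsubsection{From expressions to formulas}
Call a graph \emph{prime} if either (a) all vertices are ports and there is exactly one edge; or (b) no two ports are adjacent, and the non-port vertices induce a nonempty connected graph. A graph has one \emph{prime factor} for each edge between ports, and one for each component left after deleting the ports. The prime factors of $G\oplus H$ are those of $G$ together with those of $H$, except that a common edge is counted once.

A \emph{counting language} is a Boolean combination of conditions ``at least $n$ prime factors belong to $K$'', where $K$ is definable. Theorem~\ref{thm:one} follows from the next two lemmas.

\begin{lemma}\label{lem:count-def}
Counting languages are definable.
\end{lemma}
\begin{proof}
Factors of kind (a) are counted using edge atoms. Let $\bar x$ be the ports, let $y$ be another vertex, and let $H$ be the prime factor containing $y$. The non-port vertices of $H$ are those not separated from $y$ by $\bar x$, so the vertices and edges of $H$ can be defined from $y$.

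The same holds for the separator relations of $H$. Call $s,t$ in $H-\bar z$ \emph{close} if there are non-port vertices $s',t'$ of $H$, equal or adjacent to $s,t$ respectively, that are not separated by $\bar x\bar z$. Close vertices are connected in $H-\bar z$. Conversely, a path in $H-\bar z$ with at least one edge splits at the ports into at most $k+1$ pieces, each with close ends. Thus connectivity in $H-\bar z$ is expressible.

By relativizing the formula for $K$, we can therefore say that $H\in K$. To count factors, we ask for several such vertices $y$, pairwise separated by $\bar x$.
\end{proof}

\begin{lemma}\label{lem:sf-count}
Star-free languages are counting languages.
\end{lemma}
\begin{proof}
We use induction on the expression. A single graph is specified by listing its prime factors, each of which is definable up to isomorphism. Boolean operations and permutations are immediate.

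\emph{Fusion.} Partition the primes into finitely many definable classes, with each prime of kind (a) in a class of its own. A \emph{box} is a language that prescribes, for each class, a possibly infinite interval for the number of factors from this class. For kind (a), the interval is contained in $\{0,1\}$. Once the partition is fine enough, membership in a given counting language depends only on these numbers up to a threshold. Hence any two counting languages are finite unions of boxes over one partition. Fusion distributes over unions, and the fusion of two boxes is a box: the intervals are added, with maximum in place of addition for kind (a).

\emph{Add.} If $K$ is definable, then so are $\add(K)$ and $\add^{-1}(K)$. For the first, say that the last port is isolated and exclude it from all quantifiers. For the second, simulate an extra isolated vertex by splitting each quantifier into two cases. The prime factors of $\add(G)$ are obtained by applying $\add$ to those of $G$, and a graph is in the image of $\add$ exactly when all its prime factors are. So both $\add$ and $\add^{-1}$ preserve counting languages.

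\emph{Forget.} It suffices to treat a box $B$. We may assume that, within each class, the last port is either always isolated or never isolated. Write $B=B_1\oplus B_2$, where the box $B_1$ uses only the classes in which it is never isolated, and $B_2$ uses only the others. Then
\[
\forget(B)=\forget(B_1)\oplus\add^{-1}(B_2).
\]
The language $\forget(B_1)$ is definable, by Lemma~\ref{lem:count-def} and one existential quantifier. All its graphs are prime, because the forgotten port connects all other non-port vertices. A definable set of primes is a counting language, so the case of fusion applies.
\end{proof}

Every definable language $L$ is thus a counting language. Counting factors up to a threshold gives the following consequence.

\begin{corollary}\label{cor:finite}
If $L$ is definable, then $\{H: G\oplus H\in L\}$ takes finitely many values as $G$ varies.
\end{corollary}

\section{Bounded pathwidth and aperiodicity}
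We now turn to the second theorem. Fix $k\ge1$.

\subsection{Contexts and reachability}
A \emph{context} is a graph with two partial injective maps from $\{1,\ldots,k\}$ to its vertices, which give its \emph{left} and \emph{right ports}. A vertex that is a port on both sides is \emph{persistent}; its two numbers may differ. The \emph{pattern} of a context says which ports are defined and which coincide.

The \emph{composition} $uv$ is obtained from the disjoint union by identifying right port $i$ of $u$ with left port $i$ of $v$, whenever both are defined. The identified vertices are called \emph{shared}. The left ports of $uv$ come from $u$, and the right ports from $v$. Contexts form a semigroup $\Con$. (One may adjoin a unit to get a monoid.)

A \emph{path decomposition} of a context is a sequence of vertex sets, called \emph{bags}. Each edge must lie in a bag, and the bags containing any given vertex must form a nonempty interval. The first bag must contain the left ports, and the last bag the right ports. Let $\Pw$ be the set of contexts of pathwidth at most $k$, i.e.~those with a decomposition into bags of size at most $k+1$. It is a subsemigroup, since decompositions can be concatenated.

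Contexts with a fixed pattern can be viewed as graphs with ports, by listing each port vertex once. A set of contexts is \emph{definable} if it gives a definable graph language for each pattern. By Theorem~\ref{thm:one}, one could equally ask for star-free graph languages. There are also expressions that use composition only. For $\Sg\in\{\Con,\Pw\}$, call a set \emph{star-free in $\Sg$} if it is built, by composition and Boolean operations within $\Sg$, from finite subsets of $\Sg$ and from sets of the form ``all contexts in $\Sg$ with a given pattern''.

\begin{lemma}\label{lem:product}
Definable sets of contexts are closed under composition. Hence every set that is star-free in $\Con$ is definable.
\end{lemma}
\begin{proof}
For fixed patterns of $u$ and $v$, we get $uv$ by padding each with isolated ports, fusing the results, and forgetting some ports, with permutations where needed. Apply Theorem~\ref{thm:one}.
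\end{proof}

A path is \emph{inner} if none of its interior vertices is a port. Let $\beta(w)$ consist of the pattern of $w$, together with the information about which pairs of ports are joined by an inner path. A path between ports of $uv$ splits into inner paths of $u$ and of $v$. Consequently $\beta(u)$ and $\beta(v)$ determine $\beta(uv)$, and $\beta$ is a homomorphism, called the \emph{reachability homomorphism}.

\begin{definition}
An element $a$ is \emph{aperiodic} if $a^m=a^{m+1}$ for some $m\ge1$. A homomorphism $\alpha$ from contexts to a finite monoid is \emph{aperiodic modulo reachability} if $\alpha(w)$ is aperiodic whenever $\beta(w)$ is idempotent. It \emph{recognizes} the unions of sets $\alpha^{-1}(a)$.
\end{definition}

\begin{theorem}\label{thm:two}
For $L\subseteq\Pw$, the following are equivalent:
\begin{enumerate}
\item $L=K\cap\Pw$ for a definable set $K$;
\item $L$ is star-free in $\Pw$;
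\item $L$ is recognized by a homomorphism $\alpha:\Pw\to A$ that is aperiodic modulo reachability.
\end{enumerate}
\end{theorem}

We start with the easier implication, from 1 to 3. Suppose that $\beta(w)$ is idempotent, and let $u,v$ be contexts, possibly absent. The \emph{outer} vertices of $uw^nv$ are the vertices of $u$ and $v$ and the ports of $w^n$. They do not depend on $n\ge1$, because the pattern of $w^n$ does not.

\begin{lemma}\label{lem:pump}
For every formula $\varphi$ there is an $m$ with the following property. For all $u,w,v$ as above, and every valuation of the free variables by outer vertices, $\varphi$ has the same truth value in $uw^nv$ for all $n\ge m$.
\end{lemma}
\begin{proof}
For atoms take $m=2$. An idempotent partial injection is a partial identity, so the persistent vertices of $w$ keep their numbers and lie in all copies of $w$. Any other port of $w^n$ lies only in the first copy or only in the last one. So the edges between outer vertices are the same for all $n\ge2$. The separator relations on outer vertices are also the same. Indeed, a path leaves the outer vertices only along inner paths of $w^n$, and $\beta(w^n)$ is constant.

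Connectives are immediate. If $m$ works for $\varphi$, then $2m+1$ works for $\exists y\,\varphi$, as follows. An outer witness can be kept. Any other witness lies in the middle copy of some factorization $u\,w^i\,w\,w^j\,v$ with $i+j+1=n$. If $n\ge 2m+1$, then $\max(i,j)\ge m$, and the induction hypothesis lets us increase the larger exponent by one. If $n\ge2m+2$, then it also lets us decrease that exponent by one.
\end{proof}

Let $K$ be definable. Its syntactic congruence identifies $w$ and $w'$ if
\[
uwv\in K\iff uw'v\in K\qquad\text{for all $u,v$, possibly absent.}
\]
Fix the patterns of $u,w,v$, and view $uwv$ as a graph in which all ports of all three factors are distinguished. This graph is the fusion of a padded copy of $w$ with a graph that depends only on $u$ and $v$, and $uwv\in K$ is a definable property of it. There are finitely many patterns, so the congruence has finite index by Corollary~\ref{cor:finite}. The quotient map is aperiodic modulo reachability by Lemma~\ref{lem:pump}, and its restriction to $\Pw$ recognizes $K\cap\Pw$. Thus 1 implies 3.

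\subsection{From aperiodicity to separator logic}
The other implications all come from one proposition.

\begin{proposition}\label{prop:main}
Let $\alpha:\Pw\to A$ be aperiodic modulo reachability, and let $\Sg\in\{\Con,\Pw\}$. Then every set $\alpha^{-1}(a)$ is star-free in $\Sg$.
\end{proposition}

With $\Sg=\Pw$, this shows that 3 implies 2. With $\Sg=\Con$ and Lemma~\ref{lem:product}, it shows that 3 implies 1. With $\Sg=\Con$ and a trivial $\alpha$, it gives the following.

\begin{corollary}\label{cor:pw}
The set $\Pw$ is definable. In particular, a sentence of separator logic defines the graphs of pathwidth at most $k$.
\end{corollary}

By this corollary and Lemma~\ref{lem:product}, 2 implies 1. So Theorem~\ref{thm:two} will be proved once the proposition is.

Fix $\alpha$ and $\Sg$. Until the end of the proof, ``star-free'' means star-free in $\Sg$. Add a new absorbing element $0$ to $A$, and put $\alpha(w)=0$ for $w\in\Sg\setminus\Pw$. Call $X\subseteq\Sg$ \emph{good} if
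\[
X_a=\{w\in X:\alpha(w)=a\}
\]
is star-free for every $a$, including $0$. We need to show that $\Pw$ is good.

Good sets are star-free. Finite sets, finite unions of good sets, and star-free subsets of good sets are good. If $X,Y$ are good subsets of a subsemigroup on which $\alpha$ is a homomorphism, such as $\Pw$, then $XY$ is good, because $(XY)_a=\bigcup_{st=a}X_sY_t$.

\subsubsection{Minimum cuts}
The \emph{rank} of a context is the largest number of pairwise disjoint paths from left ports to right ports. It is at most $k$, and the rank of a composition is at most the rank of each factor.

A \emph{cut} is a pair of vertex sets $U,V$, containing the left and right ports respectively, such that each vertex and each edge lies within $U$ or within $V$. Its \emph{size} is $|U\cap V|$. Menger's theorem~\cite[Theorem 3.3.1]{Die} says that the rank equals the least size of a cut.

Let $w$ have rank $c$. A factorization $w=uv$ is \emph{tight} if the right ports of $u$ and the left ports of $v$ are both numbered exactly $1,\ldots,c$. Both factors then have rank $c$. A cut of size $c$, with any numbering of $U\cap V$, gives a tight factorization into the subgraphs induced by $U$ and $V$. Thus every context has a tight factorization.

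\begin{lemma}\label{lem:cut}
If $w=uv$ is tight and $w\in\Pw$, then $u,v\in\Pw$.
\end{lemma}
\begin{proof}
Take $c$ disjoint paths from left to right ports. Each meets the $c$ shared vertices, and so contains exactly one of them. For a shared vertex $x$, let $Q_x$ be the part of its path from $x$ onwards. Its only vertex in $u$ is $x$.

In a path decomposition of $w$, replace every vertex of each $Q_x$ by $x$, and erase the remaining vertices outside $u$. No bag grows. The bags that now contain $x$ form an interval, because $Q_x$ is connected. They include the last bag, because $Q_x$ ends in a right port. We have obtained a path decomposition of $u$. The case of $v$ is symmetric.
\end{proof}

Thus a tight factorization of an element of $\Sg$ has its factors in $\Sg$. It follows that conditions on rank are star-free: the elements of rank less than $c$ form the set $R\,\Sg$, where $R$ consists of the elements with fewer than $c$ right ports.

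\subsubsection{The induction on rank}
Let $\Pw_{\ge c}$ be the set of contexts in $\Pw$ of rank at least $c$. We show that it is good, by downward induction on $c$. For $c=k+1$ it is empty, and for $c=0$ it is $\Pw$. From now on, fix $c\le k$ and assume that $\Pw_{\ge c+1}$ is good.

A context of rank $c$ is \emph{irreducible} if it has no tight factorization in which both factors have more than $c$ vertices. Let $F\subseteq\Pw$ be the finite set of contexts with at most $k+1$ vertices.

\begin{lemma}\label{lem:irr}
Every irreducible $w\in\Pw$ of rank $c$ belongs to the good set
\[
B=F\ \cup\ FF\ \cup\ F\,\Pw_{\ge c+1}\,F\ \subseteq\ \Pw .
\]
\end{lemma}
\begin{proof}
Among the decompositions witnessing $w\in\Pw$, take one with the fewest bags. No bag is contained in a neighbouring bag, so neighbouring bags share at most $k$ vertices. Numbering these arbitrarily makes $w$ the composition of its bags, each in $F$. If there are at most two bags, we are done.

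Otherwise $w=fug$, where $f,g\in F$ are the end bags and $u\in\Pw$ has rank at least $c$. Each of $f,g$ has a vertex outside $u$. If $u$ had rank $c$, then a tight factorization $u=u_1u_2$ would give a tight factorization $w=(fu_1)(u_2g)$ with more than $c$ vertices in each factor. So $u\in\Pw_{\ge c+1}$.
\end{proof}

A \emph{tube} is a context in $\Sg$ of rank $c$ whose left ports and right ports are both numbered exactly $1,\ldots,c$. In a tube, we choose $c$ disjoint paths from left to right ports and call them \emph{strands}. Every port is an end of a strand. Hence strands are inner paths, and a persistent vertex is a strand by itself.

Strands can be concatenated, so the tubes form a monoid $T$. Its unit $1$ is the edgeless tube with $c$ vertices, numbered equally on both sides. The set $T$ is star-free. A composition of two tubes is tight, so by Lemma~\ref{lem:cut} it lies in $\Pw$ exactly when both factors do. Therefore $\alpha$, with its extra value $0$, is a homomorphism on $T$.

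The set $I$ of irreducible tubes is star-free: it equals $T\setminus NN$, where $N$ is $T$ without the finitely many tubes that have $c$ vertices. It is also good, since by Lemma~\ref{lem:irr} we have $I_0=I\setminus B$, and $I_a=I\cap B_a$ for $a\neq0$.

\begin{lemma}\label{lem:tubes}
The set $T$ is good.
\end{lemma}

Let us first see that this finishes the induction. By induction on the number of vertices, repeated tight factorizations split any context of rank $c$ into irreducible ones. All factors, except possibly the first and the last, are tubes. If the context is in $\Pw$, then so are the factors, by Lemma~\ref{lem:cut}. Hence
\[
\Pw_{\ge c}\ \subseteq\ \Pw_{\ge c+1}\ \cup\ B\ \cup\ B\,(T\cap\Pw)\,B .
\]
The right side is a good subset of $\Pw$, as $T\cap\Pw=T\setminus T_0$. Its intersection with the star-free condition ``rank at least $c$'' is $\Pw_{\ge c}$, which is therefore good. We are left with Lemma~\ref{lem:tubes}.

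\subsubsection{Solid tubes}
For $0\le p\le c$, let $T^{(p)}$ be the star-free submonoid of tubes in which left port $i$ equals right port $i$ for all $i\le p$. Write $Z$ for the set of these $p$ vertices. Call $w\in T^{(p)}$ \emph{solid} if no vertex outside $Z$ is persistent, and all ports outside $Z$ lie in one component of $w-Z$. For $p=c$ this holds vacuously.

If $w$ is solid and $u\in T^{(p)}$, then $uw$ is solid. Indeed, a persistent vertex of $uw$ is persistent in $w$, and each left port outside $Z$ is joined to a port of $w$ by a strand of $u$, which avoids $Z$.

\begin{lemma}\label{lem:split}
If $w\in T^{(p)}$ is not solid, then it is a composition of two tubes, each with more than $p$ persistent vertices.
\end{lemma}
\begin{proof}
If $w$ has a persistent vertex outside $Z$, use $w=w\cdot1$. Otherwise, some component $K$ of $w-Z$ contains some but not all of the ports outside $Z$. Each strand outside $Z$ lies in $K$ or avoids $K$, and both kinds occur. Consider the cut
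\[
U=K\cup\{\text{left ports}\},\qquad V=\{\text{vertices outside }K\}\cup\{\text{right ports}\}.
\]
The set $U\cap V$ consists of the right ports in $K$ and the left ports outside $K$. This is one vertex per strand, so the cut gives a tight factorization $w=uv$ into tubes. The vertices of $Z$ are persistent in both factors. In addition, the other left ports outside $K$ are persistent in $u$, and the right ports in $K$ are persistent in $v$.
\end{proof}

\begin{lemma}\label{lem:solid}
If $w\in T^{(p)}$ is solid, then $\alpha(w)$ is aperiodic.
\end{lemma}
\begin{proof}
We first show that $\beta(w^n)$ is the same for all $n\ge3$. The pattern is clearly the same. Let $K$ be the component of $w-Z$ containing the ports outside $Z$, with $K=\emptyset$ if $p=c$. In $w^n-Z$ the copies of $K$ merge into one component, and the copies of the other components stay separate.

Call a port of $w^n$ \emph{attached} if it is outside $Z$, or if it is a vertex of $Z$ that has a neighbour in $K$. The second copy of $K$ is connected and contains no port of $w^n$. Each attached port reaches this copy by an inner path, namely along its strand or along one edge. So any two attached ports are joined by an inner path. Conversely, consider an inner path between distinct ports. If it meets a copy of $K$, then both ends are attached. If not, then it is a copy of an inner path of $w$ that avoids $K$ and joins two vertices of $Z$. This description does not depend on $n$.

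It follows that $\beta(w^3)$ and $\beta(w^4)$ are idempotent. If $w\in\Pw$, then $\alpha(w)^3$ and $\alpha(w)^4$ are therefore aperiodic. The eventual period of the powers of $\alpha(w)$ divides both $3$ and $4$, so it is $1$. If $w\notin\Pw$, then $\alpha(w)=0$, which is aperiodic.
\end{proof}

The last ingredient is purely algebraic, and is proved in Section~\ref{sec:infix}.

\begin{lemma}\label{lem:infix}
Let $M$ be a star-free submonoid of $T$, generated by a good set $X\ni 1$. If $\alpha(uw)$ is aperiodic for all $u\in M$ and $w\in M\setminus X$, then $M$ is good.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tubes}]
We show that $T^{(p)}$ is good for $p=c,\ldots,0$, which suffices since $T^{(0)}=T$. Let $D$ be the set of tubes with more than $p$ persistent vertices. For $p=c$ it is empty. Otherwise $D=\Pi\,T^{(p+1)}\,\Pi$, where $\Pi$ is the finite set of edgeless tubes with $c$ vertices, which renumber the ports. In both cases $D$ is good, and hence so is
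\[
X=T^{(p)}\cap(I\cup DD).
\]
This set contains $1$. It generates $T^{(p)}$, because in a factorization into irreducible tubes we can number the shared vertices so that those of $Z$ keep their numbers. By Lemma~\ref{lem:split}, every $w\in T^{(p)}\setminus X$ is solid. Then $uw$ is solid for every $u\in T^{(p)}$, and $\alpha(uw)$ is aperiodic by Lemma~\ref{lem:solid}. So Lemma~\ref{lem:infix} applies.
\end{proof}

\subsubsection{The induction on infixes}\label{sec:infix}
We now prove Lemma~\ref{lem:infix}. Let $H$ be the finite monoid $\alpha(M)$. Write $s\preceq t$ if $s$ is an infix of $t$, that is, $t\in HsH$. Write $s\prec t$ if moreover $t\not\preceq s$. We need one standard fact:
\begin{equation}\label{eq:stable}
st\preceq t\ \Rightarrow\ t\in Hst,\qquad\qquad st\preceq s\ \Rightarrow\ s\in stH .
\end{equation}
Indeed, $t=xsty$ gives $t=(xs)^nty^n$ for all $n$. Choosing $n\ge1$ with $(xs)^n$ idempotent, we get $t=(xs)^nt\in Hst$. The second implication is symmetric.

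We show that $M_a$ is star-free, by induction on $a\in H$ along $\prec$. If $M_a\subseteq X$, then $M_a=X_a$ and we are done. Otherwise, the assumption of the lemma says that all elements of $Ha$ are aperiodic. By the induction hypothesis, the set
\[
Y=\{1\}\cup\{w\in M:\alpha(w)\prec a\}
\]
is good. So are $YXY$ and $XYX$, and the latter contains $X$, $XY$ and $YX$. Let $U$, $V$, $W$ be the sets of those $w\in XYX$ that satisfy, respectively,
\[
\alpha(w)\in aH,\qquad \alpha(w)\in Ha,\qquad \alpha(w)\not\preceq a .
\]
These three sets are star-free, so it is enough to prove that
\begin{equation}\label{eq:main}
M_a\ =\ (YXY)_a\ \cup\ \bigl(UMV\setminus MWM\bigr).
\end{equation}
Let $w\in M$, and write it as a word $x_1\cdots x_n$ with letters from $X$.

\paragraph*{From left to right.}
Suppose that $\alpha(w)=a$ and $w\notin YXY$. Clearly $w\notin MWM$ and $w\notin Y$. Let $u\in YX$ be the shortest prefix of the word that is not in $Y$. The rest of the word is not in $Y$ either, since $w\notin YXY$. Let $v\in XY$ be the shortest suffix of this rest that is not in $Y$. Both $\alpha(u)$ and $\alpha(v)$ are infixes of $a$, but not strict ones, so $a\preceq\alpha(u)$ and $a\preceq\alpha(v)$. By~\eqref{eq:stable}, we get $u\in U$ and $v\in V$. Thus $w\in UMV$.

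\paragraph*{From right to left.}
Suppose that $w\in UMV\setminus MWM$. We claim that $\alpha(w)\preceq a$. If not, take a shortest infix of the word whose value is not an infix of $a$. It is not in $W$, and hence not in $XYX$. So it has the form $xyx'$, with letters $x,x'$ and $y\notin Y$. By minimality, $\alpha(y)\preceq\alpha(xy)\preceq a$, and then $y\notin Y$ gives $a\preceq\alpha(y)$. By~\eqref{eq:stable}, $\alpha(y)\in H\alpha(xy)$. Multiplying by $\alpha(x')$ and using minimality again, we get
\[
\alpha(xyx')\preceq\alpha(yx')\preceq a,
\]
a contradiction. This proves the claim.

Since $w\in UMV$, we have $\alpha(w)=asa$ for some $s\in H$. By the claim and~\eqref{eq:stable}, $a=tasa$ for some $t\in H$, and so $a=t^ma(sa)^m$ for all $m$. As $sa$ is aperiodic, for large $m$ we obtain
\[
\alpha(w)=a\cdot sa=t^ma(sa)^{m+1}=t^ma(sa)^m=a .
\]
This proves~\eqref{eq:main}, and with it Lemma~\ref{lem:infix}, Proposition~\ref{prop:main} and Theorem~\ref{thm:two}. \qed

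\subsection{The numbering of ports}
We finish by comparing Theorem~\ref{thm:two} with its formulation in~\cite{Boj}. Call a context \emph{compatible} if each persistent vertex has the same number on both sides. That paper works in the subsemigroup $\Pw^\circ\subseteq\Pw$ of compatible contexts. It describes star-freeness in three ways: by formulas, by graph expressions, and by expressions built from finite sets using composition and Boolean operations within $\Pw^\circ$. A language of graphs is called star-free there if it has any one of these descriptions.

\begin{corollary}\label{cor:original}
Let $L\subseteq\Pw^\circ$.
\begin{enumerate}
\item If $L$ has any of the three descriptions, then it is recognized by a homomorphism on $\Pw^\circ$ that is aperiodic modulo reachability.
\item If $L$ consists of graphs without ports and is recognized by such a homomorphism, then it is defined by a sentence of separator logic and by a star-free graph expression.
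\end{enumerate}
\end{corollary}
\begin{proof}
The set $\Pw^\circ$ is definable, by Corollary~\ref{cor:pw}. So in item 1, $L$ is definable, by Theorem~\ref{thm:one} and Lemma~\ref{lem:product}. It remains to restrict the homomorphism from Theorem~\ref{thm:two} to $\Pw^\circ$.

For item 2, let $\alpha$ be the given homomorphism. For $u,u'\in\Pw$ without left ports, write $u\approx u'$ if
\[
uv\in L\iff u'v\in L\qquad\text{for all $v\in\Pw$ without right ports.}
\]
All these contexts are compatible, so $\alpha(u)=\alpha(u')$ implies $u\approx u'$. Hence there are finitely many classes. Each $w\in\Pw$ induces a map $\gamma(w)$ on the classes, given by $u\mapsto uw$, and $(\gamma,\beta)$ is a homomorphism on $\Pw$ with finite image. It recognizes $L$: the value $\beta(w)$ tells whether $w$ has ports, and if it has none, then $w=ewe$ for the empty context $e$.

If $\beta(w)$ is idempotent, then $w$ is compatible, as seen in Lemma~\ref{lem:pump}. So for some $m$ we have $\alpha(uw^m)=\alpha(uw^{m+1})$ for all $u$ without left ports, and $\gamma(w)$ is aperiodic. Now apply Theorem~\ref{thm:two}, Corollary~\ref{cor:pw} and Theorem~\ref{thm:one}.
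\end{proof}

In item 2 we also get an expression that uses composition, but it is an expression in $\Pw$; we do not claim one in $\Pw^\circ$. The assumption about ports cannot be dropped, whichever description is used.

\begin{example}\label{ex:false}
Let $k=2$. Let $w_n\in\Pw^\circ$ consist of a left port $x$ and a different right port $y$, both with number $1$, and $n$ common neighbours of $x$ and $y$, with no further edges. In a factorization $w_n=uv$ within $\Pw^\circ$, the vertices $x$ and $y$ cannot both be shared, since both would need the number $1$. If $y$ is not shared, then all its neighbours lie in $v$, so $u$ has at most three vertices. The case of $x$ is symmetric. Thus one factor always has at most three vertices. In particular, $\Pw^\circ$ is not finitely generated, contrary to what is used in~\cite[Section 3.1]{Boj}.

Let $L$ be any subset of $\{w_1,w_2,\ldots\}$. If $z$ has at least four vertices, then $uzv\in L$ forces $u$ and $v$ to have at most three vertices each. So the syntactic congruence of $L$ in $\Pw^\circ$ has finite index. The quotient is also aperiodic. If all vertices of $z$ are persistent, then $z^2=z$. Otherwise $z^m$ has at least $m$ vertices, and for $m\ge8$ the context $z^m=z^4z^{m-4}$ is not a factor of any $w_n$.

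Hence uncountably many subsets of $\Pw^\circ$ are recognized by finite aperiodic monoids, while there are only countably many formulas and expressions.
\end{example}

\section{Future work}
The proof suggests two questions.
\begin{enumerate}
\item \textbf{Treewidth.} Can the argument for Corollary~\ref{cor:pw} be adapted to define treewidth at most $k$ in separator logic?
\item \textbf{Disjoint paths.} The proof of Proposition~\ref{prop:main} uses the assumption on $\alpha$ only in Lemma~\ref{lem:solid}. Does the reduction to tubes help with the question, raised in~\cite{Boj}, of characterizing the disjoint-paths logic of~\cite{SSV} over bounded pathwidth?
\end{enumerate}

\end{document}
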